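\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Visit}{\textsc{Visit}}

\title{\vspace{-1cm}Long induced paths by permanent marking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Dragani\'c and Keevash that finds
long induced paths in locally sparse graphs in linear time. The proof applies
a single rule, which marks vertices and never unmarks them. The same rule
shows that every $(n,d,\lambda)$-graph with $\lambda<d$ has an induced path
of length at least $\frac{d-\lambda}{d+\lambda}\cdot\frac nd-2$.
\end{abstract}

\section{Introduction}

A path in a graph $G$ is induced if $G$ has no edge between two of its
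non-consecutive vertices. Finding a longest one is NP-hard, so one looks for
natural conditions under which a long induced path must exist and can be found
quickly. The benchmark is the random graph $G(n,d/n)$ with $d$ large, where
Dragani\'c, Glock and Krivelevich~\cite{DGKhole} showed that the maximum
length is typically about $2n(\log d)/d$.

For a deterministic counterpart, recall that an $(n,d,\lambda)$-graph is a
$d$-regular graph of order $n$ in which every adjacency eigenvalue after the
first has absolute value at most $\lambda$. Dragani\'c and Keevash~\cite{DK}
found an induced path of length $\frac{n}{64d}$ in any such graph with
$\lambda<d^{3/4}/100$ and $d<n/10$. Using site percolation, Diskin,
Krivelevich, Markbreit and Zhukovskii~\cite{DKMZ} obtained length
$\frac{n}{48d}$ whenever $\lambda/d$ and $d/n$ are sufficiently small. By a
considerably longer argument, Diskin, Lichev, Krivelevich and
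Markbreit~\cite{DLKM} then reached the optimal order $n\log(d/\lambda)/d$ for
small $\lambda/d$. Both of these papers also find induced cycles. Our concern
is simplicity, and we will obtain the following bound in a few lines.

\begin{thm}\label{thm:spectral}
Every $(n,d,\lambda)$-graph with $\lambda<d$ has an induced path of length at
least $\frac{d-\lambda}{d+\lambda}\cdot\frac nd-2$.
\end{thm}

When $\lambda<d/100$ and $d<n/10$ this length exceeds $\frac{3n}{4d}$, so
Theorem~\ref{thm:spectral} contains \cite[Theorem~1.1]{DK}.

The second result assumes bounds on edge counts in place of eigenvalues. As
in~\cite{DK}, let $\Gamma_G(A)$ be the set of vertices that have a
$G$-neighbour in $A$, and let $e_G(A,B)$ count the ordered pairs
$(a,b)\in A\times B$ with $ab\in E(G)$.

\begin{thm}\label{thm:uniform}
Let $G$ have order $n$ and minimum degree $d$, and let $1\le a\le b\le n$ be
integers. If $e_G(A,B)<da/2$ and $e_G(\Gamma_G(A),B)<db/2$ whenever $|A|=a$
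and $|B|=b$, then $G$ has an induced path of length $a$.
\end{thm}

This contains \cite[Theorem~1.2]{DK}, which takes $a=\frac{n}{2^4Cd}$ and
$b=\frac{n}{2^8C}$ with $C>1$ and $d\ge2^8$, assumes the smaller bounds $da/8$
and $db/16$, and gives length $a/2$.

We now come to the main theorem of~\cite{DK}, from which all other results of
that paper are deduced. It involves two graphs, as is needed in Ramsey theory:
the path must use edges of a subgraph $G'$, such as a colour class, and have
no chord in the host graph $G$.

\begin{thm}[Dragani\'c and Keevash]\label{thm:main}
Let $G'$ be a spanning subgraph, with minimum degree $d$, of a graph $G$ on
$V$. Let $\ell,s_1,s_2$ be positive integers with $\ell+s_1+s_2\le|V|$ such
that, for $A,B\sub V$,
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item\label{c1} $e_{G'}(A,B)<ds_1/2$ whenever $|A|=s_1$ and
$|B|=\ell+s_1+s_2$;
\item\label{c2} $e_{G'}(\Gamma_G(A),B)<ds_2/2$ whenever $|A|=\ell+s_1$,
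$|B|=s_2$ and $A\cap B=\emptyset$.
\end{enumerate}
Then one can find, in time $O(e(G))$, a path of length $\ell$ in $G'$ that is
induced in $G$.
\end{thm}

The statement in \cite[Theorem~1.3]{DK} has the more restrictive $d/4$ in
place of $d/2$, although the counting there also allows $d/2$.

The only earlier proof that we know is the original one, which develops the
depth-first search of~\cite{DGKshort}. It tests the end of the current path
against the neighbourhood of the rest of that path, a set which shrinks
whenever the search backtracks. To control all past neighbourhoods at once, it
keeps two kinds of discarded vertex, each with its own test, and relies on a
`key property' restricting when a discard of the second kind can occur. It
then splits into cases according to which discard set fills first.

Our point is that one can afford never to release a neighbourhood. All tests
are then made against one growing set $\Gamma_G(X)$, to which
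condition~\ref{c2} applies directly. The discard sets, the second test, the
key property and the case distinction all disappear. The running time, whose
proof is omitted in~\cite{DK}, follows because no vertex is visited more than
twice.

The half-degree threshold and the two edge counts that exploit it are taken
from~\cite{DK}. Setting aside the whole neighbourhood of each new path vertex
is the idea of the Gy\'arf\'as path argument~\cite{Gy}. When $G'=G$, that
argument is known to bound treewidth and pathwidth in terms of the maximum
degree and the longest induced path~\cite{BLMPTL,GORSSS}, which already
implies a qualitative form of Theorem~\ref{thm:spectral}. Reserving neighbours
in advance also appears in the work of Gir\~ao and Hurley~\cite{GH} on induced
trees. Our contribution is to combine permanent marks with the threshold, so
as to handle two graphs. Section~\ref{sec:alg} contains the whole proof of
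Theorem~\ref{thm:main}, and Section~\ref{sec:app} obtains the other two
theorems from the same algorithm.

\medskip
\noindent\textbf{Notation.} The length of a path $P$ is its number of edges,
and $|P|$ is its number of vertices. We drop the subscript $G$ when there is
only one graph. Graphs are given by adjacency lists.

\section{The algorithm and its analysis}\label{sec:alg}

The input consists of graphs $G'\sub G$ on $V$ and a threshold $t\ge0$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm.} Start with all vertices unmarked, and call $\Visit(v)$ for
each $v\in V$ in turn.

\medskip
$\Visit(v)$: Make a list $F$ of the unmarked $G'$-neighbours of $v$. If
$|F|>t$ then \emph{expand} $v$, that is, mark all $G$-neighbours of $v$ and
then call $\Visit(w)$ for each $w\in F$ in turn.
\end{minipage}}
\end{center}

We regard making the list, testing its size and any resulting marking as a
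single step. Between steps, let $Y$ be the set of vertices on which $\Visit$
has been called, let $X\sub Y$ consist of those whose expansion has begun, and
let $P\sub X$ consist of those whose expansion is still in progress. The set
of marked vertices is therefore $\Gamma_G(X)$.

\begin{obs}\label{obs:alg}
The algorithm has the following properties.
\begin{enumerate}[label=\textup{(\Alph*)},noitemsep]
\item\label{A} Each vertex of $Y$ has at most $t$ neighbours in $G'$ outside
$\Gamma_G(X)$.
\item\label{B} The set $P$, if non-empty, forms a path in $G'$ with no chord
in $G$.
\item\label{C} The whole run takes time $O(|V|+e(G))$.
\end{enumerate}
\end{obs}

\begin{proof}
\ref{A} A visit to $v$ either finds at most $t$ unmarked $G'$-neighbours or
marks them all.

\ref{B} An expanded vertex has no unmarked neighbours, so it is never expanded
again. Thus the nested expansions in progress are at distinct vertices
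$v_1,\dots,v_k$, with each $v_{j+1}$ on the list of $v_j$. So $v_{j+1}$ is a
$G'$-neighbour of $v_j$ that was still unmarked after $v_1,\dots,v_{j-1}$ had
marked all their $G$-neighbours. Hence it is adjacent in $G$ to none of
$v_1,\dots,v_{j-1}$.

\ref{C} A vertex is on the list of at most one expansion, as that expansion
marks it. Including its call from the main loop, it is visited at most twice,
and each visit costs $O(1+\deg_G(v))$ apart from the recursive calls.
\end{proof}

Now condition~\ref{c2} will bound $Y\sm X$, and condition~\ref{c1} will bound
$X\sm P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm with $t=d/2$ until $|X|=\ell+s_1$ or the run ends.

By~\ref{A}, every vertex of $Y$ has at least $d/2$ neighbours in $G'$ inside
$\Gamma_G(X)$. Hence $|Y\sm X|<s_2$: otherwise any $s_2$-set $B\sub Y\sm X$
would violate~\ref{c2}, with $A$ any $(\ell+s_1)$-set such that
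$X\sub A\sub V\sm B$. It follows that $|Y|<\ell+s_1+s_2\le|V|$. A complete run
visits every vertex, so we must have stopped with $|X|=\ell+s_1$.

Every vertex of $X\sm P$ has had its whole list visited, and so has more than
$d/2$ neighbours in $G'$ inside $Y$. Hence $|X\sm P|<s_1$: otherwise any
$s_1$-set $A\sub X\sm P$ would violate~\ref{c1}, with $B$ any
$(\ell+s_1+s_2)$-set containing $Y$.

Therefore $|P|\ge\ell+1$, and \ref{B} gives the required path. Finally,
\ref{c1} forces $d\ge1$, so $|V|\le2e(G)$ and the time bound follows
from~\ref{C}.
\end{proof}

\section{Applications}\label{sec:app}

The applications in~\cite{DK}, including the bound on induced size-Ramsey
numbers of paths, use only the statement of Theorem~\ref{thm:main}, so they
follow as before. For a single graph, however, it is quicker to run the
algorithm with $t=0$. This gives a form of the Gy\'arf\'as path argument,
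which we stop at a chosen size as in the depth-first search argument of
Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

\begin{obs}\label{obs:one}
For any graph $G$ and integer $1\le k\le|V(G)|$ there are a set $Y$ of $k$
vertices and a possibly empty induced path $P$ such that
$\Gamma(Y)\sub Y\cup\Gamma(P)$.
\end{obs}

\begin{proof}
Run the algorithm with $G'=G$ and $t=0$ until $|Y|=k$. Then $P$ is an induced
path by~\ref{B}, and any $w\in\Gamma(Y)$ is marked by~\ref{A}. As $G'=G$, the
vertex $v$ that first marked $w$ had $w$ on its list. Either $v\in P$, so
$w\in\Gamma(P)$, or the expansion of $v$ is over, so $w\in Y$.
\end{proof}

The only spectral fact we need is the Expander Mixing Lemma in the following
form (see \cite[Theorem~2.11]{KS}): any vertex sets $A,B$ of an
$(n,d,\lambda)$-graph satisfy
\[
\Big|e(A,B)-\frac dn|A||B|\Big|\le\frac{\lambda}{n}
\sqrt{|A||B|(n-|A|)(n-|B|)}.
\]
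If $|A|$ and $|B|$ both exceed $m:=\frac{\lambda n}{d+\lambda}$, then
$d|A|>\lambda(n-|A|)$ and $d|B|>\lambda(n-|B|)$. The right side is then less
than $\frac dn|A||B|$, and so $e(A,B)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Apply Observation~\ref{obs:one} with $k=\lfloor m\rfloor+1\le n$. No edge
joins $Y$ to $U=V(G)\sm(Y\cup\Gamma(P))$, so $|U|\le m$. Thus
\[
d|P|\ge|\Gamma(P)|\ge n-|Y|-|U|\ge n-2m-1=\frac{d-\lambda}{d+\lambda}\,n-1,
\]
and the length $|P|-1$ is at least
$\frac{d-\lambda}{d+\lambda}\cdot\frac nd-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Observation~\ref{obs:one} with $k=b$. Averaging $e(A,Y)<da/2$ over the
$a$-sets $A\sub Y$ gives $e(Y,Y)<db/2$. Since $\Gamma(Y)\sub Y\cup\Gamma(P)$,
we deduce that $e(\Gamma(P),Y)\ge db-e(Y,Y)>db/2$. By the second hypothesis,
$P$ is not contained in any $a$-set, so it has length at least $a$.
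\end{proof}

\end{document}
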